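\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dr}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title{Geodesics returning to a point of a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that every geodesic issued from a point $x$ of a Riemannian manifold comes back to $x$. Besse's book asks whether the geodesics must come back simultaneously, and whether their first return times must be bounded. We prove that on a smooth surface the two properties are equivalent: bounded return times force a common return time. The same holds for Legendrian knots in arbitrary three-dimensional Reeb flows, and hence for Finsler surfaces. With no bound on the return times, we show that the surface is a sphere or a projective plane. Whether unbounded return times can occur on these two surfaces is left open.

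\medskip

{\bf Keywords:} geodesic loops, self-focal points, $Z^x$-manifolds, Reeb flows, Legendrian knots, area-preserving maps.

\medskip

{\bf 2020 MSC classes:} primary 53C22; secondary 37E30, 37J55, 53C20, 53D25.
\end{abstract}

\tableofcontents

\section{Statement of the problem and main results}
\label{sec:statement}

On a round sphere the geodesics issued from a point all come back to it, and they do so at the same moment. Manifolds on which this happens at one point have been studied since the work of Bott \cite{bott} and Samelson \cite{samelson}. B\'erard-Bergery \cite{bb} proved that in dimension at least two they are compact, with finite fundamental group and with rational cohomology ring generated by one element; see \cite{fls} for a contact-geometric version. Such points also matter in spectral theory, because the geodesic loops at a point govern the remainder in the local Weyl law and the growth of eigenfunctions there \cite{SaVa,SZ,STZ}.

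Much less is known when each geodesic is allowed to return at a time of its own. Besse \cite[Questions~7.70 and~7.71]{besse} asked whether a common return time must exist, and whether the first return times must at least be bounded. Both questions are recorded as open by Chernov, Kinlaw and Sadykov \cite{cks}. The closest earlier work is that of Bauermeister \cite{bauermeister}. He proved that a common return time exists if the metric is real analytic (see also \cite{SZ}), and that for smooth metrics bounded return times imply compactness and finiteness of the fundamental group. For comparison, if all geodesics of a connected manifold are closed, then they have a common period by Wadsley's theorem \cite{wadsley}.

The difficulty in the smooth category is that a wave front may focus at the point along one arc of directions and miss it along an adjacent arc. The first return map is then discontinuous and the surface swept out by the front branches. A bound on the return times does not exclude this, see subsection~\ref{sub:long}. Our paper shows that in dimension two the branches nevertheless fit together periodically.

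\medskip

Let $(M,g)$ be a connected complete Riemannian manifold of class $C^\infty$, and let $x\in M$. We denote by $S_xM$ the set of unit vectors at $x$. Following \cite[Definitions~7.7]{besse}, we use the terminology below.

\begin{definition}
We call $(M,g)$ a \emph{$Z^x$-manifold} if for each $v\in S_xM$ there is a $t>0$ with $\exp_x(tv)=x$. The least such $t$ is the \emph{first return time} of $v$.
\end{definition}

\begin{definition}
Let $l>0$. We call $(M,g)$ a \emph{$Y^x_l$-manifold} if $\exp_x(lv)=x$ for all $v\in S_xM$.
\end{definition}

We begin with the result on surfaces.

\begin{theorem}
\label{thm:surface}
Let $(M,g)$ be a two-dimensional $Z^x$-manifold whose first return times are bounded. Then $(M,g)$ is a $Y^x_l$-manifold for some $l>0$.
\end{theorem}

The converse is obvious, so we obtain

\begin{corollary}
A two-dimensional $Z^x$-manifold has a common return time if and only if its first return times are bounded. In particular, Besse's Questions 7.70 and 7.71 are equivalent for surfaces.
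\end{corollary}

The topological conclusion of B\'erard-Bergery's theorem holds for surfaces without any bound. This removes the boundedness hypothesis of \cite{bauermeister} in dimension two.

\begin{theorem}
\label{thm:topology}
Every two-dimensional $Z^x$-manifold is diffeomorphic to $\mathbb{S}^2$ or to $\R\mathrm{P}^2$.
\end{theorem}

Theorem~\ref{thm:surface} is a special case of a statement about Reeb flows, in which neither the base surface nor time reversal plays a role.

\begin{theorem}
\label{thm:reeb}
Let $\alpha$ be a smooth contact form on a 3-manifold $Y$, with complete Reeb flow $G^t$, and let $K\subset Y$ be a compact Legendrian submanifold without boundary. Suppose that there is a $T_0>0$ such that
\begin{equation}
\label{eq:hyp}
\text{for each } v\in K \text{ there is a } t\in(0,T_0] \text{ with } G^tv\in K.
\end{equation}
Then for each connected component $\Lambda$ of $K$ there is an $l>0$ such that $G^l\Lambda=\Lambda$.
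\end{theorem}

\begin{corollary}
\label{cor:further}
\begin{enumerate}
\item[(a)] Theorem~\ref{thm:surface} holds for closed Finsler surfaces, reversible or not.
\item[(b)] Let $c$ be an embedded closed curve on a complete Riemannian surface. If every unit speed geodesic leaving $c$ orthogonally meets $c$ orthogonally again within a bounded time, then there is an $l>0$ such that all of them do so at time $l$.
\end{enumerate}
\end{corollary}

\begin{remark}
These results do not answer Besse's questions in full. For surfaces, what remains is whether a smooth $Z^x$-metric on $\mathbb{S}^2$ or $\R\mathrm{P}^2$ can have unbounded first return times. We make no claim in higher dimensions: Section~\ref{sec:graphs} depends on the fact that the directions at $x$ form a circle.
\end{remark}

\subsection*{Structure of the paper}
\addcontentsline{toc}{subsection}{Structure of the paper}

Section~\ref{sec:strategy} describes the argument informally. In Section~\ref{sec:bounds} we bound the wave fronts uniformly in time, and in Section~\ref{sec:near} we study the times at which they come close to their initial position. Section~\ref{sec:reduction} reduces Theorem~\ref{thm:reeb} to a statement about graphs in an annulus, which is proved in Section~\ref{sec:graphs}. The main results are deduced in Section~\ref{sec:proofs}, and Section~\ref{sec:examples} contains examples.

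\subsection*{List of notation}
\addcontentsline{toc}{subsection}{List of notation}

\begin{center}
\begin{tabular}{ll}
\hline
\textbf{Symbol} & \textbf{Description}\\
\hline
$\T$, $\|\cdot\|$ & The circle $\R/\Z$ and the supremum norm on it\\
$K_t$, $\Lambda_t$ & The curves $G^tK$ and $G^t\Lambda$\\
$\Phi$ & The map $(v,s)\mapsto G^sv$ on $K\times\R$\\
$L$, $J$ & Swept set and times at which $\Lambda_t$ lies in it, \eqref{eq:LJ}\\
$\mathcal U$, $j^1f$ & Standard chart near $\Lambda$ and graphs in it, \eqref{eq:chart}\\
$\Sigma$ & Times at which $\Lambda_t$ meets $\Lambda$, Lemma~\ref{lem:sard}\\
$d(a,b)$ & Distance between $\Lambda_a$ and $\Lambda_b$, Section~\ref{sec:near}\\
$f_t$ & Function describing a near return, Definition~\ref{def:near}\\
$h_n$, $\mathcal T$, $P$ & Graphs, their union and the map acting on it, Lemma~\ref{lem:reduction}\\
$u_A$, $o_A$, $e_A^\pm$ & Envelopes, \eqref{eq:envelopes}\\
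\hline
\end{tabular}
\end{center}

\section{The strategy for the proof}
\label{sec:strategy}

The orbits of individual directions need not behave well, see subsection~\ref{sub:umbilic}. We therefore follow the front $\Lambda_t$ as an unparametrised curve. The proof of Theorem~\ref{thm:reeb} rests on three observations.
\begin{itemize}
\item By \eqref{eq:hyp}, all fronts lie in a finite union of compact surfaces. This bounds their length and curvature. The infinite order contact used here is akin to the fact that almost all geodesic loops are absolutely focussed \cite[Lemma~1.8.3]{SaVa}.
\item The distance between two nearby fronts is controlled by the lengths of short Reeb chords joining them, and these lengths do not change with time. As in the theory of action selectors \cite{viterbo}, the reason is that they vary continuously within a set of measure zero. Hence nearby fronts stay close forever.
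\item Consequently one finds a sequence of fronts which are graphs over $\Lambda$, with finitely many sheets over each point. The flow permutes the regions between the sheets and preserves their areas, so each region is periodic. This is a classical argument for area-preserving maps, see e.g.\ \cite{mather}.
\end{itemize}
There may be infinitely many such regions. The main point is to show that they all have the \emph{same} period. We do this by placing their boundaries on invariant circles and comparing rotation numbers.

\section{Uniform bounds for the wave fronts}
\label{sec:bounds}

In Sections~\ref{sec:bounds}--\ref{sec:reduction} we work under the hypotheses of Theorem~\ref{thm:reeb}. We orient $\Lambda$, transport the orientation to $\Lambda_t$ by the flow, and fix a complete Riemannian metric on $Y$. The letter $C$ denotes positive constants independent of time.

The Reeb field is transversal to $\ker\alpha$. Hence $\Phi(v,s):=G^sv$ is an immersion of $K\times\R$, and $\Phi^*\alpha=\dr s$. Choose $\delta>0$ so that $\Phi$ embeds $K\times[-\delta,\delta]$. In particular,
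\begin{equation}
\label{eq:delta}
K_s\cap K=\varnothing\qquad\text{for}\quad 0<|s|\le\delta.
\end{equation}
Put
\begin{equation}
\label{eq:LJ}
L:=\Phi(K\times[0,T_0]),\qquad J:=\{t\in\R\ :\ \Lambda_t\subset L\}.
\end{equation}
The set $L$ is compact. By \eqref{eq:hyp} and \eqref{eq:delta}, the forward orbit of a point of $K$ returns to $K$ infinitely often, with gaps between $\delta$ and $T_0$. Therefore $[0,+\infty)\subset J$.

\begin{lemma}
\label{lem:bounds}
Let $t\in J$.
\begin{enumerate}
\item[(a)] Every $y\in\Lambda_t$ can be written as $y=\Phi(v,s)$, $s\in[0,T_0]$, in such a way that $\Lambda_t$ and $K_s$ have contact of infinite order at $y$.
\item[(b)] The length of $\Lambda_t$ lies between $C^{-1}$ and $C$.
\end{enumerate}
Consequently, the constant speed parametrisations $\T\to Y$ of the curves $\Lambda_t$, $t\in J$, form a relatively compact set in $C^\infty$, and their speeds are bounded away from zero.
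\end{lemma}

\begin{proof}
Cover $[0,T_0]$ by finitely many closed subintervals $I_i$ of length at most $\delta$. Each set $\Phi(K\times I_i)$ is contained in a slightly larger embedded surface, on which $(v,s)$ are coordinates. Extend $v$ and $s$ to a tubular neighbourhood of this surface, and let $u$ be a local defining function for it. Parametrise $\Lambda_t$ by arc length as $\gamma(\sigma)$, and let $E_i$ be the closed set of $\sigma$ for which $\gamma(\sigma)\in\Phi(K\times I_i)$. The sets $E_i$ cover the parameter circle.

Let $\sigma_0$ be an accumulation point of $E_i$. By Rolle's theorem $u\circ\gamma$ vanishes to infinite order at $\sigma_0$. Since $\alpha$ restricts to $\dr s$ on $\{u=0\}$, the form $\alpha-\dr s$ is a sum of multiples of $u$ and of $\dr u$. As $\alpha(\gamma')=0$, the function $(s\circ\gamma)'$ also vanishes to infinite order at $\sigma_0$. Thus (a) holds at $\gamma(\sigma_0)$. Each $E_i$ has at most countably many isolated points, so (a) holds on a dense subset of $\Lambda_t$. It extends to the remaining points by passing to limits in the compact set $K\times[0,T_0]$.

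The map $v\circ\gamma$ is injective on $E_i$. Otherwise two distinct points of $\Lambda_t$ would be joined by an orbit segment of duration at most $\delta$, contrary to \eqref{eq:delta}. At accumulation points of $E_i$ we have $|(v\circ\gamma)'|=|\partial_v\Phi|^{-1}\ge C^{-1}$. By the change of variables formula, the measure of $E_i$ is at most $C$ times the length of $K$. Summing over $i$ gives the upper bound in (b).

By (a), the derivatives of $\gamma$ of each order are bounded uniformly in $t$. A closed curve of bounded curvature in a compact set cannot be arbitrarily short, which gives the lower bound. The last assertion follows from the Arzel\`a--Ascoli theorem.
\end{proof}

By the strict version of the Legendrian neighbourhood theorem \cite[Theorem~6.2.2]{geiges}, $\Lambda$ has a neighbourhood with coordinates in which
\begin{equation}
\label{eq:chart}
\mathcal U=\{(\theta,p,z)\in\T\times(-r,r)^2\},\qquad \alpha=\dr z-p\,\dr\theta,\qquad \Lambda=\{p=z=0\}.
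\end{equation}
We let $\theta$ increase in the positive direction of $\Lambda$. The Reeb field is $\partial_z$, so $\Lambda_c=\{p=0,\ z=c\}$ for $|c|<r$. For a function $f$ on $\T$ with $\|f\|,\|f'\|<r$ we write $j^1f$ for the Legendrian curve $\theta\mapsto(\theta,f'(\theta),f(\theta))$.

\begin{lemma}
\label{lem:sard}
The set $\Sigma:=\{t\in\R:\Lambda_t\cap\Lambda\ne\varnothing\}$ has measure zero.
\end{lemma}

\begin{proof}
Fix $t\in\R$. If $|c|<r$ and $t-c\in\Sigma$, then $\Lambda_t$ meets $\Lambda_c$. At a common point $p=0$, so $\dr z=p\,\dr\theta$ vanishes there along $\Lambda_t$. Hence $c$ is a critical value of the smooth function $z$ on $\Lambda_t\cap\mathcal U$. Sard's theorem shows that $\Sigma\cap(t-r,t+r)$ has measure zero.
\end{proof}

\section{Near returns}
\label{sec:near}

Fix an embedding of $Y$ in a Euclidean space. For $a,b\in\R$ let $d(a,b)$ be the least $C^1$ distance between positively oriented constant speed parametrisations $\T\to Y$ of $\Lambda_a$ and $\Lambda_b$. Two such parametrisations of one curve differ by a rotation of $\T$, so $d$ satisfies the triangle inequality.

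\begin{lemma}
\label{lem:stable}
For every $\varepsilon>0$ there is an $\varepsilon'>0$ with the following property. If $d(a,b)<\varepsilon'$ and $I\ni0$ is an interval such that $a+I\subset J$ and $b+I\subset J$, then $d(a+s,b+s)<\varepsilon$ for all $s\in I$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a positively oriented constant speed parametrisation of some $\Lambda_t$, $t\in J$. Let $N(\theta)$ be the unit vector in $\ker\alpha$ orthogonal to $\gamma'(\theta)$ with $\dr\alpha(N,\gamma')>0$, and put
\[
\Psi_\gamma(\theta,p,z):=G^z\bigl(\exp_{\gamma(\theta)}(pN(\theta))\bigr).
\]
By Lemma~\ref{lem:bounds}, for $|p|$ and $|z|$ below a fixed threshold this is a local diffeomorphism, with all bounds uniform in $\gamma$. The flow preserves $\alpha$, and $\alpha(\gamma')=\alpha(N)=0$. Therefore
\[
\Psi_\gamma^*\alpha=\dr z+p\,(\mu\,\dr\theta+\nu\,\dr p),
\]
where $\mu$ and $\nu$ are uniformly bounded smooth functions of $(\theta,p)$, and $\mu(\theta,0)=\dr\alpha(N,\gamma')\ge C^{-1}$.

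Call an oriented curve a \emph{$\kappa$-graph over $\gamma$} if it has a positively oriented parametrisation $\theta\mapsto\Psi_\gamma(\theta,p(\theta),z(\theta))$ with $\|(p,z)\|_{C^1}\le\kappa$. By the inverse function theorem, $d(t,t')$ is small if and only if $\Lambda_{t'}$ is a $\kappa$-graph over $\gamma$ with small $\kappa$, uniformly in $t,t'\in J$.

A Legendrian graph satisfies $z'=-p\,(\mu+\nu p')$. Fix $\kappa_0$ so small that for all Legendrian $\kappa_0$-graphs
\begin{equation}
\label{eq:pz}
|p|\le C\,|z'|.
\end{equation}
If the graph is one of the curves $\Lambda_{t'}$, $t'\in J$, then $p''$ and $z''$ are uniformly bounded by Lemma~\ref{lem:bounds}. Apply Landau's inequality $\|h'\|^2\le2\|h\|\,\|h''\|$ to $z$, use \eqref{eq:pz}, and apply it again to $p$. This gives
\begin{equation}
\label{eq:interp}
\|(p,z)\|_{C^1}\le C\,\|z\|^{1/4}.
\end{equation}

Now choose parametrisations $\gamma_s$ of $\Lambda_{a+s}$ depending smoothly on $s\in I$. If $\varepsilon'$ is small, then $\Lambda_b$ is a graph over $\gamma_0$ with small data $(p_0,z_0)$. By the implicit function theorem these data extend continuously in $s$ to data $(p_s,z_s)$ representing $\Lambda_{b+s}$ over $\gamma_s$, for as long as their $C^1$ norm stays below $\kappa_0$.

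Let $c$ be the maximum or the minimum of $z_s$. By \eqref{eq:pz}, $p_s$ vanishes at a point where $c$ is attained. Hence $\Lambda_{b+s}$ meets $\Lambda_{a+s+c}$, that is, $b-a-c\in\Sigma$. So $\max z_s$ and $\min z_s$ are continuous functions of $s$ with values in a fixed set of measure zero, and they must be constant. It follows from \eqref{eq:interp} that
\[
\|(p_s,z_s)\|_{C^1}\le C\,\|z_0\|^{1/4}.
\]
For small $\varepsilon'$ the right-hand side is less than $\kappa_0/2$, so the continuation covers all of $I$. The same bound gives $d(a+s,b+s)<\varepsilon$ once $\varepsilon'$ is small enough.
\end{proof}

\begin{lemma}
\label{lem:recurrent}
There are times $\tau_k\to+\infty$ such that $d(0,\tau_k)\to0$. Moreover, $J=\R$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:bounds} there are $a_k,b_k\ge0$ with $\tau_k:=b_k-a_k\to+\infty$ and $d(a_k,b_k)\to0$. Lemma~\ref{lem:stable} with $I=[-a_k,0]$ gives $d(0,\tau_k)\to0$. For fixed $s\in\R$ the curves $G^s\Lambda_{\tau_k}$ converge to $\Lambda_s$ and eventually lie in the closed set $L$. Hence $s\in J$.
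\end{proof}

Fix $\varepsilon_0$ with $0<\varepsilon_0<\min(r/4,1/2)$.

\begin{definition}
\label{def:near}
A time $t\in\R$ is a \emph{near return} if $\Lambda_t=j^1f_t$ as oriented curves, for a function $f_t$ with $\|f_t\|,\|f_t'\|,\|f_t''\|\le\varepsilon_0$.
\end{definition}

If $d(0,t)$ is small, then $t$ is a near return and $f_t$ is small in $C^2$. Conversely, Lemma~\ref{lem:bounds} bounds $\|f_t'''\|$ uniformly over all near returns. By interpolation, $d(0,t)$ is therefore small whenever $t$ is a near return and $\|f_t\|$ is small. Note also that
\begin{equation}
\label{eq:shift}
\Lambda_{t+c}=j^1(f_t+c)\qquad\text{for}\quad|c|\le2\varepsilon_0.
\end{equation}

\begin{lemma}
\label{lem:add}
There is an $\eta\in(0,\varepsilon_0)$ such that, if $t$ and $t'$ are near returns with $\|f_t\|,\|f_{t'}\|\le\eta$, then $t\pm t'$ are near returns and
\[
\|f_{t\pm t'}-f_t\|\le\|f_{t'}\|.
\]
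\end{lemma}

\begin{proof}
For small $\eta$ both $d(0,t)$ and $d(0,t')$ are small. Since $J=\R$, Lemma~\ref{lem:stable} shows that $d(t,t+t')$ and $d(t-t',t)$ are small. Hence so are $d(0,t\pm t')$, and $t\pm t'$ are near returns.

Let $c$ be the maximum or the minimum of $f_{t\pm t'}-f_t$. By \eqref{eq:shift}, $\Lambda_{t\pm t'}$ meets $\Lambda_{t+c}$. Applying the flow, we see that $\Lambda_{t'}$ meets $\Lambda_{\pm c}=\{p=0,\ z=\pm c\}$. Thus $\pm c$ is a value of $f_{t'}$.
\end{proof}

\section{Reduction to the annulus}
\label{sec:reduction}

\begin{lemma}
\label{lem:finite}
For each $\theta_0\in\T$ the set $\{f_t'(\theta_0):t\text{ is a near return}\}$ is finite.
\end{lemma}

\begin{proof}
Suppose that there are near returns $t_k$ for which the numbers $p_k=f_{t_k}'(\theta_0)$ are pairwise distinct. The points $(\theta_0,p_k,f_{t_k}(\theta_0))$ lie in a compact subset of $\mathcal U$. By Lemma~\ref{lem:bounds}(a) they can be written as $\Phi(v_k,s_k)$, with $s_k\in[0,T_0]$ and $\partial_v\Phi(v_k,s_k)$ tangent to $\Lambda_{t_k}$. On these tangent vectors $|\dr p|,|\dr z|\le\varepsilon_0|\dr\theta|$.

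Passing to a subsequence, let $(v_k,s_k)\to(v_*,s_*)$. The vector $\partial_v\Phi(v_*,s_*)$ is nonzero and satisfies the same inequalities, so $\dr\theta$ does not vanish on it. Near $(v_*,s_*)$ the functions $\theta\circ\Phi$ and $p\circ\Phi$ do not depend on $s$, and the first is injective in $v$. Hence $v_k=v_*$ for large $k$, and $p_k$ is eventually constant. This is a contradiction.
\end{proof}

\begin{lemma}
\label{lem:reduction}
There are near returns $t_n$, $n\in\Z$, strictly increasing in $n$, with $t_0=0$ and $f_{t_n}(0)=0$, such that the functions $h_n:=f_{t_n}'$ have the following properties.
\begin{enumerate}
\item[(i)] They are smooth, uniformly bounded, uniformly Lipschitz and of mean zero.
\item[(ii)] For each $\theta\in\T$ the set $\{h_n(\theta):n\in\Z\}$ is finite.
\item[(iii)] Let $\mathcal T\subset\T\times\R$ be the union of their graphs. There is a smooth map $P$ from a neighbourhood of $\mathcal T$ to $\T\times\R$ which restricts to a bijection of $\mathcal T$. It maps the graph of $h_n$ onto that of $h_{n+1}$, preserving the orientation given by $\theta$.
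\item[(iv)] The form $P^*(p\,\dr\theta)-p\,\dr\theta$ is exact.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be the closure in $C^0(\T)$ of the set of all $f_t'$, where $t$ is a near return. It is compact because $\|f_t''\|\le\varepsilon_0$. By Lemma~\ref{lem:finite}, evaluation at any point is constant on each connected subset of $D$. Hence $D$ is totally disconnected.

For $\kappa>0$ let $D_\kappa$ be the set of elements of $D$ that can be reached from $0$ by finitely many steps of size less than $\kappa$ within $D$. These sets are closed and nested. Since $D$ is compact, their intersection is the connected component of $0$, which is $\{0\}$. We may therefore fix $\kappa$ so that $\|h\|\le\eta$ for all $h\in D_\kappa$.

By Lemma~\ref{lem:recurrent} there is a near return $\tau\ge1$ with $\|f_\tau\|\le\eta$ and $4\varepsilon_0\|f_\tau\|<\kappa^2$. Lemma~\ref{lem:add} and Landau's inequality give
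\begin{equation}
\label{eq:step}
\|f_{t\pm\tau}'-f_t'\|<\kappa\qquad\text{for every near return } t \text{ with }\|f_t\|\le\eta.
\end{equation}

Put $t_0=0$. Suppose that $t_n$ is a near return with $f_{t_n}(0)=0$ and $f_{t_n}'\in D_\kappa$. Then $\|f_{t_n}\|\le\eta$, so $t_n\pm\tau$ is a near return, and $f_{t_n\pm\tau}'\in D_\kappa$ by \eqref{eq:step}. Define
\[
t_{n\pm1}:=t_n\pm\tau-f_{t_n\pm\tau}(0),
\]
using the upper sign for $n\ge0$ and the lower sign for $n\le0$. By \eqref{eq:shift}, this is a near return with the two properties assumed of $t_n$, and the induction continues. For all $n\in\Z$ we have
\begin{equation}
\label{eq:tn}
|t_{n+1}-t_n-\tau|\le\varepsilon_0.
\end{equation}
In particular the sequence is strictly increasing. Property (i) is clear, and (ii) follows from Lemma~\ref{lem:finite}.

For $w=(\theta,p)$ define $P$ and $S$ by
\[
G^\tau(w,0)=(P(w),S(w)),
\]
on the open set where the left-hand side belongs to $\mathcal U$. If $w$ lies on the graph of $h_n$, then $(w,0)\in\Lambda_{t_n+c}$ with $|c|\le\varepsilon_0$. By \eqref{eq:tn} and \eqref{eq:shift}, $G^\tau(w,0)$ lies in $\mathcal U$ over the graph of $h_{n+1}$. So $P$ is defined near $\mathcal T$.

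Translations in $z$ commute with the flow. Hence on the graph of $h_n$ the map $P$ is the projection of the orientation-preserving diffeomorphism $G^\tau:\Lambda_{t_n}\to\Lambda_{t_n+\tau}$. The same construction with $G^{-\tau}$ gives the inverse of $P$ on $\mathcal T$. This proves (iii). Finally, restricting the identity $(G^\tau)^*\alpha=\alpha$ to $\{z=0\}$ gives $P^*(p\,\dr\theta)-p\,\dr\theta=\dr S$.
\end{proof}

\section{Periodicity of the graphs}
\label{sec:graphs}

This section uses only the properties listed in Lemma~\ref{lem:reduction}.

\begin{proposition}
\label{prop:graphs}
Let $h_n$, $n\in\Z$, and $P$ satisfy conditions \emph{(i)--(iv)} of Lemma~\ref{lem:reduction}. Then $h_q=h_0$ for some $q\ge1$.
\end{proposition}

\begin{proof}
By (i) and (ii) the set $\mathcal T$ is compact, so $P$ is a homeomorphism of $\mathcal T$. Let $\psi_n$ be the circle homeomorphism induced by $P$ from the graph of $h_n$ to that of $h_{n+1}$. By (iv), $P$ preserves the integral of $p\,\dr\theta$ over every closed Lipschitz curve in $\mathcal T$.

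\paragraph*{Step 1.}
For $w=(\theta,p)\in\mathcal T$ put $\sigma_m(w):=\operatorname{sgn}(p-h_m(\theta))\in\{-1,0,1\}$. We claim that
\begin{equation}
\label{eq:signs}
\sigma_{m+1}(Pw)=\sigma_m(w).
\end{equation}
By (iii), one side vanishes if and only if the other does. Suppose that neither vanishes, and let $w$ lie on the graph of $h_n$. Let $I$ be the component of $\{h_n\ne h_m\}$ containing $\theta$. Since $h_n-h_m$ has mean zero, it changes sign, so $I$ is an arc with distinct endpoints.

The map $\psi_n$ sends $I$ onto a component $I'$ of $\{h_{n+1}\ne h_{m+1}\}$. So does $\psi_m$, because it preserves orientation and agrees with $\psi_n$ at the endpoints of $I$. Integrating $p\,\dr\theta$ over the closed curve formed by the two graphs over $I$, we get
\[
\int_I(h_n-h_m)\,\dr\theta=\int_{I'}(h_{n+1}-h_{m+1})\,\dr\theta .
\]
Neither integrand changes sign, and \eqref{eq:signs} follows.

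\paragraph*{Step 2.}
For a nonempty proper subset $A\subset\Z$ define the envelopes
\begin{equation}
\label{eq:envelopes}
u_A:=\max_{n\in A}h_n,\qquad o_A:=\min_{n\notin A}h_n,\qquad
e_A^+:=\max_{j\in\Z}o_{A+j},\qquad e_A^-:=\min_{j\in\Z}u_{A+j},
\end{equation}
and also $e:=\max_{n\in\Z}h_n$. By (ii) all these extrema are attained. The envelopes are Lipschitz functions whose graphs lie in $\mathcal T$.

Whether a point $w\in\mathcal T$ belongs to one of these graphs is determined by the signs $\sigma_m(w)$. For example, $w$ lies on the graph of $u_A$ if and only if $\sigma_n(w)\ge0$ for all $n\in A$, with equality for some $n\in A$. By \eqref{eq:signs}, $P$ maps the graphs of $u_A$ and $o_A$ onto those of $u_{A+1}$ and $o_{A+1}$, and it leaves the graphs of $e_A^\pm$ and $e$ invariant.

The induced circle homeomorphisms preserve orientation. Indeed, by Baire's theorem each envelope coincides with some $h_n$ on an interval, and there the induced map is $\psi_n$. In particular, each invariant envelope carries a rotation number in $\R/\Z$. The rotation number of an orientation-preserving circle homeomorphism is determined by any one of its orbits \cite[Chapter~11]{KH}. Hence
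\begin{equation}
\label{eq:rotation}
\text{invariant envelopes whose graphs meet have the same rotation number.}
\end{equation}

\paragraph*{Step 3.}
A \emph{lens} is a pair $(A,I)$, where $A$ is a nonempty proper subset of $\Z$ and $I$ is a component of the open set $\{u_A<o_A\}$. Its \emph{region} is
\[
\{(\theta,p):\ \theta\in I,\ u_A(\theta)<p<o_A(\theta)\}.
\]
For $n\in A$ and $m\notin A$ we have $I\subset\{h_n<h_m\}$. Hence $I$ is an arc with distinct endpoints, and $u_A=o_A$ at these endpoints. Any point $(\theta,p)$ of the region determines $A=\{n:h_n(\theta)<p\}$, and then $I$. So different lenses have disjoint regions. Two consecutive elements of a set $\{h_n(\theta):n\in\Z\}$ always bound a lens.

We have $u_A(\theta)<o_A(\theta)$ exactly when $\sigma_m=-1$ at the point $(\theta,u_A(\theta))$ for all $m\notin A$. By Steps 1 and 2, $P$ therefore maps the lower boundary arc of a lens $(A,I)$ onto that of a lens $(A+1,I')$. The corresponding statement holds for the upper boundary arc. The two images have the same endpoints and orientation, so they belong to the same lens.

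Thus $P$ permutes the lenses. By (iv) it preserves the areas of their regions. These regions are disjoint and lie in a bounded annulus, so each lens has a finite least period $k$. In particular,
\begin{equation}
\label{eq:Aperiodic}
A+k=A.
\end{equation}

\paragraph*{Step 4.}
We show that
\begin{equation}
\label{eq:coincide}
e_A^+=o_A\quad\text{and}\quad e_A^-=u_A\quad\text{on the closure of } I
\end{equation}
for every lens $(A,I)$. Let $j$ be such that $A+j\ne A$. By \eqref{eq:Aperiodic}, the sets $A$ and $A+j$ are periodic and have the same density, so neither contains the other. Choose $m\in A\setminus(A+j)$ and $m'\in(A+j)\setminus A$. On $I$ we have
\[
o_{A+j}\le h_m\le u_A<o_A\le h_{m'}\le u_{A+j},
\]
which proves \eqref{eq:coincide}.

The functions $e_A^\pm$ are the same for all $k$ lenses in the orbit of $(A,I)$. The arcs over which these lenses lie are pairwise disjoint: if two of them contained $\theta$, both regions would contain the points just below $(\theta,e_A^+(\theta))$. The circle homeomorphism induced on the graph of $e_A^+$ permutes these $k$ arcs cyclically. Their initial endpoints form a periodic orbit of least period $k$. Hence the rotation number of $e_A^+$ is a fraction whose denominator, in lowest terms, is $k$.

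\paragraph*{Step 5.}
Let $\rho$ be the rotation number of the top envelope $e$. Fix $\theta$, and list the values of the functions $h_n$ at $\theta$ as $p_1>p_2>\dots>p_N$. We prove by induction that each point $(\theta,p_i)$ lies on an invariant envelope with rotation number $\rho$.

For $i=1$ we take $e$. Suppose that the assertion holds for some $i<N$, and let $(A,I)$ be the lens between $p_i$ and $p_{i+1}$. By \eqref{eq:coincide}, the graph of $e_A^+$ contains $(\theta,p_i)$, it meets the graph of $e_A^-$ over the endpoints of $I$, and the latter graph contains $(\theta,p_{i+1})$. By \eqref{eq:rotation}, both $e_A^+$ and $e_A^-$ have rotation number $\rho$. This completes the induction. It also shows that $e_A^+$ has rotation number $\rho$ for \emph{every} lens $(A,I)$.

\paragraph*{Step 6.}
If there are no lenses, then all the $h_n$ coincide and we take $q=1$. Otherwise Steps 4 and 5 show that $\rho$ is rational, and that its denominator $q$ is the period of every lens. So $A+q=A$ for every lens $(A,I)$.

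Suppose that $h_q(\theta)\ne h_0(\theta)$ for some $\theta$. Consider the lens over $\theta$ lying immediately above the smaller of these two values. Its set $A$ contains exactly one of the integers $0$ and $q$, which contradicts $A+q=A$. Hence $h_q=h_0$.
\end{proof}

\section{Proofs of the main results}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:reeb}]
Take the times $t_n$ from Lemma~\ref{lem:reduction}. Since $t_0=0$, we have $h_0=0$. Proposition~\ref{prop:graphs} gives a $q\ge1$ with $f_{t_q}'=0$. As $f_{t_q}(0)=0$, the function $f_{t_q}$ vanishes identically. Thus $\Lambda_l=\Lambda$ for $l=t_q>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surface} and Corollary~\ref{cor:further}]
The geodesic flow of a complete Riemannian surface, or of a closed Finsler surface, is a complete Reeb flow on the unit tangent bundle. The fibre $S_xM$ is a Legendrian circle. Theorem~\ref{thm:reeb} with $K=\Lambda=S_xM$ gives Theorem~\ref{thm:surface} and part (a) of the corollary.

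For part (b), let $K$ be the unit normal bundle of $c$. It is Legendrian and has one or two components. If there are two, they are interchanged by the map $v\mapsto-v$, which conjugates $G^t$ to $G^{-t}$. Hence a period of one component is also a period of the other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:topology}]
If $M$ were noncompact, there would be a minimising ray from $x$, and it would never return. So $M$ is closed. Suppose that $\chi(M)\le0$. Lift $g$, together with a metric $g_0$ of constant curvature $0$ or $-1$, to the universal cover $\widetilde M$, and fix a lift $\tilde x$ of $x$.

We use the theorem of Morse \cite{morse} (for curvature $-1$) and Hedlund \cite{hedlund} (for curvature $0$): every $g$-minimising segment in $\widetilde M$ lies within a fixed Hausdorff distance of the $g_0$-segment with the same endpoints. Passing to limits, we find within bounded distance of each $g_0$-ray from $\tilde x$ a $g$-minimising ray from $\tilde x$. Distinct $g_0$-rays diverge. Hence uncountably many $v\in S_xM$ generate minimising rays in $\widetilde M$.

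For each such $v$ choose $t>0$ with $\exp_x(tv)=x$. A minimising ray has no points conjugate to its origin, so $\exp_x$ is a local diffeomorphism at $tv$. Thus $tv$ is an isolated point of the set $\exp_x^{-1}(x)\subset T_xM$. This set has at most countably many isolated points, and we have reached a contradiction. Therefore $\chi(M)>0$.
\end{proof}

\section{Examples}
\label{sec:examples}

The three examples below illustrate why the different parts of the proof are needed.

\subsection{Umbilics of an ellipsoid}
\label{sub:umbilic}

All geodesics issued from an umbilic of a triaxial ellipsoid return to it at the same time. The induced map of the circle of directions has an attracting and a repelling fixed point, see e.g.\ \cite{STZ}. Thus the parametrisations $v\mapsto G^tv$ of the fronts degenerate as $t\to+\infty$, although the fronts themselves move periodically. Lemmas~\ref{lem:bounds} and~\ref{lem:stable} can only hold for unparametrised curves.

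\subsection{An almost periodic front}

Let
\[
Y=\Bigl\{(z_1,z_2)\in\mathbb{C}^2:\ \frac{|z_1|^2}{a}+\frac{|z_2|^2}{b}=1\Bigr\},\qquad
\alpha=\frac12\sum_{j=1}^2(x_j\,\dr y_j-y_j\,\dr x_j),
\]
where $a,b>0$ and $a/b$ is irrational. The Reeb flow is $G^t(z_1,z_2)=(e^{2it/a}z_1,e^{2it/b}z_2)$, and $\Lambda=Y\cap\R^2$ is Legendrian. The curves $\Lambda_t$ are congruent to each other and come arbitrarily close to $\Lambda$ at arbitrarily large times. However, only the four points of $\Lambda$ on the coordinate axes ever return to $\Lambda$. So uniform bounds and recurrence alone do not give periodicity. It is Lemma~\ref{lem:finite} that fails here.

\subsection{Short first return times and a long common return time}
\label{sub:long}

Let $q\ge3$ be odd. Let $Y$ be the quotient of $\T\times\R^2$, with $\alpha=\dr z-p\,\dr\theta$, by the action of $\Z$ generated by
\[
(\theta,p,z)\mapsto(\theta+1/q,\ p,\ z-1).
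\]
Let $(\epsilon_j)_{j\in\Z/q\Z}$ be the cyclic word $01\,01\cdots01\,1$ of length $q$. Each letter recurs within three steps, and no nontrivial cyclic shift preserves the word. Choose a nonzero smooth function $\beta$ supported in $(0,1/q)$ with $0\le\beta\le1/4$, and put
\[
H(\theta):=\sum_{j\in\Z/q\Z}\epsilon_j\,\beta(\theta-j/q).
\]
The image $\Lambda$ of $j^1H$ in $Y$ is an embedded Legendrian circle.

A point of $\Lambda$ over $[j/q,(j+1)/q]$ returns at time $n\in\Z$ whenever $\epsilon_{j+n}=\epsilon_j$. Hence \eqref{eq:hyp} holds with $T_0=3$. On the other hand, $G^l\Lambda=\Lambda$ means that $H(\theta)+l=H(\theta+n/q)+n$ for some $n\in\Z$ and all $\theta$. Integrating in $\theta$ gives $l=n$, and then $q$ divides $n$. The least common return time is therefore $q$.

Thus the swept surface can indeed branch, and the time $l$ in Theorem~\ref{thm:reeb} cannot be bounded in terms of $T_0$.

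\end{document}
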